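\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Word length and embeddings of the groups $F(p)$]
{Word length and embeddings of the\\ Thompson groups $F(p)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burillo, Cleary and Stein proved that word length in the generalized Thompson
group $F(p)$ is comparable to the number of carets in the reduced tree diagram,
and that $F(p)$ embeds quasi-isometrically in $F(q)$ for all $p,q\ge2$. We
obtain these results from one induction on pairs of trees and two counts of
carets, using no presentation and no normal form. The constants in the length
estimate do not depend on $p$, and a single argument covers all the embeddings
that they considered.
\end{abstract}

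\maketitle

Thompson's group $F$ is the first member of a family of groups $F(p)$, $p\ge2$,
introduced by Brown \cite{Br} following work of Higman. The elements of these
groups are described by pairs of finite trees (see \cite{CFP}). Brin and
Guzm\'an \cite{BG} showed that each group in the family contains a copy of
every other.

Burillo \cite{Bu} estimated word length in $F$ by means of the normal form.
Burillo, Cleary and Stein \cite{BCS} then proved that the length of $x\in F(p)$
is comparable to the number $N(x)$ of carets in either tree of its reduced
diagram, and that every $F(p)$ embeds quasi-isometrically in every $F(q)$. They
compare both the length and $N(x)$ with a third quantity, read off from the
normal form. They then analyze three kinds of embeddings separately, and reach
general $p$ and $q$ by passing through $F(2)$.

The length estimate has other proofs. It follows from the exact length formulas
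of \cite{Fo,BB} for $p=2$ and of \cite{FC,GR} for all $p$, which require long
case analyses; Cleary and Taback \cite{CT} obtained the upper bound $4N(x)$ for
$p=2$ in this way. The shortest arguments we know get the lower bound from the
subadditivity of $N$. For the upper bound they write $x$ in an infinite
generating set, substitute conjugates of finitely many generators, and control
the cancellation among the conjugating words (see \cite{GS} and the proof of
\cite[Theorem 1.7]{AGS}). For $p=2$ there is also an algorithm of Lucas
\cite{Lu}, which connects two trees by rotations through a flattened tree.

Our proof that an embedding $j\colon F(p)\to F(q)$ is undistorted is the chain
\[
 |x|_p\;\le\;4N(x)\;\le\;4N(j(x))\;\le\;12\,|j(x)|_q .
\]
The last inequality is the known subadditivity argument; the simplification is
in the other two. For the first, we shrink both trees of a diagram in a single
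induction. One of its two moves is the familiar rotation of a caret onto the
right side of a tree, as in \cite{Lu}. The other deletes the top caret of both
trees, so that no intermediate tree or word has to be constructed. For the
second, we replace each $p$-caret by an arbitrary $q$-tree of suitable size.
Caret replacement comes from \cite{BCS} and is now standard (see for instance
\cite[Section 5]{Mo}). The idea that each replaced caret leaves a survivor
after reduction is also from \cite{BCS}. Here it is proved for all replacements
at once, by a count that ignores the shape of the replacing tree.

Section 1 recalls tree diagrams. Section 2 proves the length estimate and
section 3 the embedding theorem. Section 4, on which nothing else depends,
recovers the formula of \cite{BCS} for $N(x)$ in terms of the normal form.
Results of \cite{BCS} are numbered as in its arXiv version, and none of them is
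used.

\section{The groups $F(p)$ and their diagrams}

The group $F(p)$ consists of the increasing piecewise-linear homeomorphisms of
$[0,1]$ with finitely many breakpoints, all in $\mathbb Z[1/p]$, and with
slopes that are powers of $p$. In a product $xy$ the map $x$ is applied first.

A \emph{standard interval} is an interval
$[a/p^n,(a+1)/p^n]\subseteq[0,1]$ with integers $a,n\ge0$. Its $p$ equal parts
are its \emph{children}. A \emph{$p$-tree} is obtained from the root $[0,1]$ by
finitely many times replacing a leaf by its children. The subdivided intervals
are the \emph{nodes}, and a node with its children is a \emph{caret}. A
\emph{right caret} is one whose node contains the point $1$. A tree $T$ with
$n$ carets has leaves $0,1,\dots,n(p-1)$, numbered from the left. We write
$T\cdot a$ for $T$ with a caret attached at leaf $a$.

A \emph{diagram} $(S,T)$ is a pair of trees with equally many carets. It
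represents the element that maps each leaf of $S$ linearly onto the leaf of $T$
with the same number. Thus $(S,T)(T,U)=(S,U)$, and $(S\cdot a,T\cdot a)$
represents the same element as $(S,T)$.

We use the following description of reduced diagrams, found for instance in
\cite{Hu} and \cite[Section 4.1]{Go}. A standard interval is \emph{admissible}
for $x$ if $x$ maps it linearly onto a standard interval. Children of
admissible intervals are admissible. So are all sufficiently short standard
intervals, since each linear piece of $x$ has the form $t\mapsto p^et+c$ with
$c\in\mathbb Z[1/p]$. Hence the inadmissible intervals are the nodes of a tree.
A tree is the source of a diagram for $x$ exactly when its leaves are
admissible, that is, when it contains this tree. So $x$ has a smallest diagram,
the \emph{reduced} one, from which all others arise by attaching carets at
corresponding leaves, and
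\[
 N(x)=\text{the number of standard intervals inadmissible for }x .
\]
In particular $N(x)=0$ only for $x=1$.

Let $V_n$ be the tree with $n$ carets, all of them right carets. The usual
generators are
\[
 x_a=(V_n\cdot a,\;V_{n+1}),\qquad 0\le a<n(p-1),
\]
the choice of $n$ being immaterial. We write $|x|_p$ for word length with
respect to $x_0,\dots,x_{p-1}$. For these we can take $n=1$ if $a<p-1$, and
$n=2$ if $a=p-1$.

\section{The word metric of $F(p)$}

\begin{theorem}\label{metric}
For every $p\ge2$ and every $x\in F(p)$,
\[
 \tfrac13N(x)\le|x|_p\le4N(x).
\]
\end{theorem}

\begin{proof}
If $I$ is inadmissible for $xy$, then either $I$ is inadmissible for $x$, or
$x$ maps $I$ onto a standard interval inadmissible for $y$. Hence
$N(xy)\le N(x)+N(y)$. The generators $x_0,\dots,x_{p-1}$ and their inverses
have $N\le3$, which gives the lower bound.

For the upper bound, give weight $1$ to each right caret and weight $2$ to
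every other caret, and let $w(T)$ be the total weight of a tree $T$. It
suffices to show that
\[
 |x|_p\le w(S)+w(T)\qquad\text{for every diagram $(S,T)$ of $x$.}
\]
We use induction on the right-hand side. If the trees have at most one caret,
then $x=1$. Otherwise, let $J_0,\dots,J_{p-1}$ be the first $p$ leaves of
$V_2$.

\emph{Case 1: some $J_i$ is a node of $S$ or of $T$.} Inverting $x$ if
necessary, assume it is a node of $S$. Then $S$ consists of $V_n\cdot i$, with
$n=1$ or $2$ as above, and subtrees hanging from its leaves. Hang the same
subtrees, in order, from the leaves of $V_{n+1}$, and call the result $S'$.
Then $(S,S')=x_i$, so $x=x_i\,(S',T)$. One more caret has become a right caret,
so $w(S')=w(S)-1$, and induction gives the claim.

\emph{Case 2: no $J_i$ is a node of either tree.} Write $\bullet$ for a leaf,
and $[A_0,\dots,A_{p-1}]$ for a caret with subtrees $A_0,\dots,A_{p-1}$. As $S$
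has at least two carets,
\[
 S=[\bullet,\dots,\bullet,S'],\qquad\text{where}\quad
 S'=[\bullet,A_1,\dots,A_{p-1}].
\]
The tree $S'\cdot0=[[\bullet,\dots,\bullet],A_1,\dots,A_{p-1}]$ satisfies
$(S'\cdot0,S)=x_0$. In the same way $T=[\bullet,\dots,\bullet,T']$ and
$(T'\cdot0,T)=x_0$. Therefore
\[
 x_0\,x\,x_0^{-1}=(S'\cdot0,\;T'\cdot0)=(S',T').
\]
Each tree has lost one right caret, so by induction
\[
 |x|_p\le2+w(S')+w(T')=w(S)+w(T).\qedhere
\]
\end{proof}

\section{Embeddings of $F(p)$ in $F(q)$}

To turn a $3$-tree into a $2$-tree, one can replace each caret by two binary
carets, which together have three leaves. To turn a $2$-tree into a $3$-tree,
one can replace each caret by a ternary caret and never use its middle leaf.
The general construction allows both devices at once.

Let $p,q\ge2$, and choose positive integers $k,m$ with
\[
 k(q-1)=m(p-1),
\]
for example $k=p-1$ and $m=q-1$. Choose any two $q$-trees $A$ and $B$ with $k$
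carets each. Their leaves are numbered $0,\dots,m(p-1)$. Given a $p$-tree $T$,
replace each right caret by a copy of $B$ and every other caret by a copy of
$A$, letting the leaves $0,m,\dots,(p-1)m$ of the copy play the role of the $p$
children. We call these copies \emph{tiles}, and denote the resulting $q$-tree
by $T^*$. (One may take $A=B$. The second tree serves only to include the
embeddings of \cite{BG}.)

A caret adds $p-1$ leaves to $T$, and a tile adds $m(p-1)$ leaves to $T^*$. By
induction on the number of carets, \emph{leaf $a$ of $T$ becomes leaf $ma$ of
$T^*$.} Thus $(T\cdot a)^*$ is $T^*$ with a tile attached at leaf $ma$, this
tile being $B$ if $a$ is the last leaf and $A$ otherwise. Consequently,
replacing $(S,T)$ by $(S\cdot a,T\cdot a)$ attaches the same tile at
corresponding leaves of $S^*$ and $T^*$, and
\[
 j\colon F(p)\to F(q),\qquad j(S,T)=(S^*,T^*)
\]
is well defined. It is a homomorphism, because any two elements have diagrams
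of the form $(S,T)$ and $(T,U)$.

\begin{lemma}\label{tiles}
For every $x\in F(p)$ we have $N(x)\le N(j(x))\le kN(x)$.
\end{lemma}

\begin{proof}
Let $(S,T)$ be the reduced diagram of $x$. The tree $S^*$ has $N(x)$ tiles and
$kN(x)$ carets, which gives the upper bound. For the lower bound we show that
the root $I$ of each tile of $S^*$ is inadmissible for $j(x)$. Admissibility
passes to standard subintervals, so we may assume that the tile has no tile
below it. It then comes from a caret of $S$ whose children are leaves, say
$a,\dots,a+p-1$.

Suppose that $I$ is admissible. Its image is a standard interval made up of the
leaves $ma,\dots,ma+k(q-1)$ of $T^*$, so it is the root of a subtree of $T^*$
with exactly $k$ carets. This subtree consists of a nonempty part of one tile,
together with some complete tiles below it. Since every tile has $k$ carets,
the subtree is a single complete tile. Hence the leaves $a,\dots,a+p-1$ are the
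children of one caret in $T$, as they are in $S$. This contradicts the
assumption that $(S,T)$ is reduced.
\end{proof}

\begin{theorem}\label{embed}
For all $p,q\ge2$, the group $F(p)$ embeds quasi-isometrically in $F(q)$. More
precisely, each homomorphism $j$ constructed above is injective and satisfies
\[
 \tfrac1{12}|x|_p\le|j(x)|_q\le12k\,|x|_p .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{metric} and Lemma \ref{tiles},
\begin{gather*}
 |x|_p\le4N(x)\le4N(j(x))\le12|j(x)|_q,\\
 |j(x)|_q\le4N(j(x))\le4kN(x)\le12k|x|_p .
\end{gather*}
The first line also shows that the kernel of $j$ is trivial.
\end{proof}

It remains to recognize the particular embeddings studied in \cite{BCS}. If
$p=q^r$, take $m=1$ and let $A=B$ be the complete $q$-tree of depth $r$. Then
$T^*$ and $T$ subdivide $[0,1]$ in the same way, so $j$ is the inclusion
$F(q^r)\subseteq F(q)$. This gives \cite[Theorem 7]{BCS}.

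For the others, note that $(S\cdot a,V_n\cdot a)(V_n\cdot a,V_{n+1})=
(S\cdot a,V_{n+1})$, that is,
\begin{equation}\label{attach}
 (S,V_n)\,x_a=(S\cdot a,\;V_{n+1})
 \qquad\text{whenever $a$ is not the last leaf of $S$.}
\end{equation}
Let $B$ be the $q$-tree $V_k$, and let $A$ be its mirror image. Then
$V_n^*=V_{kn}$, and for $a<n(p-1)$ the tree $(V_n\cdot a)^*$ arises from
$V_{kn}$ by attaching a caret at leaf $ma$, $k$ times in succession. By
\eqref{attach} in $F(q)$,
\[
 j(x_a)=x_{ma}^{\,k}.
\]
The cases $k=1$ and $m=1$ are the two embeddings of Brin and Guzm\'an treated
in \cite[Propositions 8 and 9]{BCS}. The case $k=p-1$, $m=q-1$ is the composite
through $F(2)$ of \cite[Theorem 10]{BCS}.

\section{The normal form}

The number $N(x)$ can also be read off from the normal form of $x$. This is a
word
\[
 x=x_{a_1}\cdots x_{a_r}\,x_{b_s}^{-1}\cdots x_{b_1}^{-1},
 \qquad a_1\le\dots\le a_r,\quad b_1\le\dots\le b_s,
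\]
with the following property: if an index $i$ occurs both among the $a_t$ and
among the $b_t$, then one of $i+1,\dots,i+p-1$ occurs in one of the two lists.
Put $D(x)=r+s+a_r+b_s$, where a missing index counts as $0$. The next statement
is \cite[Theorem 6]{BCS}, with powers written out as repeated letters.

\begin{proposition}\label{normal}
For $x\ne1$, the number $N(x)$ is the largest of the numbers
\[
 \Big\lfloor\frac{a_t}{p-1}\Big\rfloor+r-t+2\quad(1\le t\le r),\qquad
 \Big\lfloor\frac{b_t}{p-1}\Big\rfloor+s-t+2\quad(1\le t\le s).
\]
In particular, $D(x)/(4(p-1))\le N(x)\le D(x)+1$.
\end{proposition}

\begin{proof}
The largest of these numbers is the least integer $n$ such that
\begin{equation}\label{room}
 a_t<(n-r+t-1)(p-1)\quad\text{and}\quad b_t<(n-s+t-1)(p-1)
 \quad\text{for all }t .
\end{equation}
These inequalities say that no caret is attached at a last leaf when we build
\[
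 S=V_{n-r}\cdot a_1\cdots a_r,\qquad T=V_{n-s}\cdot b_1\cdots b_s .
\]
By \eqref{attach}, $x=(S,V_n)(T,V_n)^{-1}=(S,T)$, a diagram with $n$ carets in
each tree. Since the indices are nondecreasing, the leftmost leaf of $S$ below
the caret attached at step $t$ has number $a_t$, and similarly for $T$.

If $(S,T)$ is not reduced, some leaves $i,\dots,i+p-1$ are the children of one
caret in both trees. If these are the last $p$ leaves, then nothing was
attached to the last caret of $V_{n-r}$ or of $V_{n-s}$, so \eqref{room} holds
with $n-1$ in place of $n$. This contradicts the choice of $n$. Otherwise both
carets are attached ones, so $i$ occurs in both lists. None of
$i+1,\dots,i+p-1$ occurs in either list, since none of these leaves is a first
child. This contradicts the defining property of the normal form. Thus
$N(x)=n$.

Finally, $r,s\le n$ and $a_r,b_s\le(p-1)n$, so $D(x)\le2pn\le4(p-1)n$. Each of
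the numbers in the statement is at most $D(x)+1$.
\end{proof}

With Theorem \ref{metric}, this shows that $D(x)$ is also comparable to
$|x|_p$, although with weaker constants than those of \cite[Theorem 1]{BCS}.

\end{document}
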